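# An exact renormalization equation for the Ising spin field, and second-order error bounds for the critical scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stottmeister and Osborne proved that, after $m$ wavelet renormalization steps, the real-time fermionic correlation functions of the critical Ising chain lie within $C_T2^{-m}$ of their continuum limits. We extend this theorem to arbitrary products of fermions and spin fields. With a nearest-neighbour correction of the fermionic filter, we improve the error to $C(1+T)4^{-m}$. The spin correlations converge to the Wightman functions of the Ising conformal field theory. For the isotropic critical planar Ising model, we prove that all full-plane spin correlations at points in general position converge with an error quadratic in the mesh. Both rates are sharp. The main tool is an exact renormalization equation for the lattice spin operator.

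## 1. Introduction

### 1.1 Setting

We study the critical chain $H=-\frac12\sum_{j\in\mathbb Z}(X_j+Z_jZ_{j+1})$. To treat spins and fermions together we use Araki's algebra [A1], as in the appendix of [SO].

Let $\mathbb Z'=\mathbb Z+\frac12$. Let $\mathfrak A$ be the C\*-algebra generated by self-adjoint $\gamma_n$, $n\in\mathbb Z'$, with $\{\gamma_n,\gamma_{n'}\}=2\delta_{nn'}$. Write $\gamma(f)=\sum f_n\gamma_n$ and $\hat f(p)=\sum f_ne^{-ipn}$. Then $\|\gamma(f)\|\le\sqrt2\|f\|$.

Let $(Sf)_n=-\operatorname{sgn}(n)f_n$ and $\Theta(\gamma(f))=\gamma(Sf)$. Let $\mathfrak B=\mathfrak A\oplus\mathfrak A\sigma$ be the crossed product in which the self-adjoint unitary $\sigma$ implements $\Theta$. The Pauli operators are
$$X_j=e_{2j},\qquad Z_0=\sigma,\qquad Z_jZ_{j+1}=e_{2j+1},\qquad\text{where } e_l=i\gamma_{l-1/2}\gamma_{l+1/2}.$$
They generate the spin algebra $\mathfrak P=\mathfrak A^{\rm even}\oplus\mathfrak A^{\rm even}\sigma$. The ground state $\omega$ vanishes on $\mathfrak A\sigma$. On $\mathfrak A$ it is quasi-free, with
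$$\omega(\gamma(f)^*\gamma(g))=\frac1\pi\int_0^\pi\overline{\hat f}\,\hat g\,dp .\tag{1}$$
We write $(\mathcal H,\Omega)$ for its GNS representation and $b(t)$ for the time evolution of $b\in\mathfrak B$.

**Fermion insertions.** Let $s$ be a real, compactly supported, orthonormal scaling function with $\int s=1$ and filter $(h_n)$. Put $(R\xi)_{j'}=\sum_jh_{j'-2j}\xi_j$. For a real, finitely supported sequence $\xi$, set
$$\lambda=2^m,\qquad \zeta=R^m\xi,\qquad F=\sum_j\xi_js(\cdot-j).$$
The renormalized fermions of [SO] are linear combinations of
$$\Phi^\pm_m(\xi,t)=\sum_j\zeta_j\,\gamma_{2j\pm1/2}(\lambda t).$$
We also use the corrected fermions
$$\Psi^\pm_m(\xi,t)=\sum_j\big[\zeta_j-c_\pm(\zeta_{j+1}-\zeta_j)\big]\gamma_{2j\pm1/2}(\lambda t),\qquad c_\pm=\int xs(x)\,dx\mp\tfrac14 .$$
The continuum counterpart of both is the massless Majorana field $\chi^\pm(F,t)$. Its vacuum is quasi-free, with
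$$\langle\chi^\pm(F,t)\chi^\pm(F',t')\rangle=\frac1{2\pi}\int e^{i|k|(t'-t)}\overline{\hat F}\,\hat F'\,dk .\tag{2}$$
For opposite signs the integrand has an extra factor $\operatorname{sgn}k$.

**Spin insertions.** For a Schwartz function $f$ on $\mathbb R^2$, put
$$\Sigma_\lambda(f,t)=\lambda^{1/8}\,\frac1\lambda\sum_j\int f(j/\lambda,t')\,Z_j(\lambda(t+t'))\,dt'.$$

**The classical model.** Let $\mathbb L=\mathbb Z^2\cup(\mathbb Z')^2$, with edges $(\pm\frac12,\pm\frac12)$. Let $\mathbb E$ be the unique Gibbs measure of the Ising model $(Z_w)_{w\in\mathbb L}$ at the critical coupling $\sinh2K=1$. Put $\mathcal A=2^{1/12}e^{3\zeta_{\rm Riem}'(-1)}$ and
$$\mathcal S_n(z)=\mathcal A^{n/2}\Big(2^{-n/2}\sum_{\substack{\nu\in\{\pm1\}^n\\ \sum\nu_i=0}}\ \prod_{i<j}|z_i-z_j|^{\nu_i\nu_j/2}\Big)^{1/2}.$$

### 1.2 Previous results

**Fermions.** For sufficiently regular $s$ and times $|t_i|\le T$, Stottmeister and Osborne [SO] prove that correlations of the $\Phi^\pm_m$ converge with error $C_T2^{-m}$. Their explicit bound has order $2^{-m}+4^{-m}T^2$. Convergence for the Virasoro generators is proved in [OS]; see also [ZW]. Odd observables, such as the spin, are explicitly left open in [OS].

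For dynamical spin correlations, [SO] gives only a sketch. It also gives a Toeplitz formula for equal-time spin correlations in the fixed-point state. We show in Section 7 that this formula decays exponentially, so it does not describe the conformal spin field.

**Euclidean spin correlations.** We use the following theorem of Dubédat [D] and Chelkak–Hongler–Izyurov [CHI, Theorem 1.2 and Remark 1.4]. If $w_i\in\mathbb L$ and $w_i/\lambda\to z_i$ with the $z_i$ distinct, then
$$\lambda^{n/8}\,\mathbb E[Z_{w_1}\cdots Z_{w_n}]\longrightarrow\mathcal S_n(z).\tag{3}$$
Li and Mahfouf [LM] prove Euclidean convergence for the quantum chain. These limit theorems state no rate. For two points on a diagonal one has Wu's expansion (see [MW, PA])
$$\mathbb E[Z_0Z_{(r,0)}]=\mathcal A\,r^{-1/4}\big(1-\tfrac1{64}r^{-2}+O(r^{-4})\big).\tag{4}$$

**Spins in the chain.** Asymptotics of the real-time two-point function are studied in [MPS, PA, HMNY]. Liu [L] obtains the finite-volume scaling limits of the spin form factors and of the two-point function on a cylinder.

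For $n\ge4$ spins, I know of no earlier error bound, either in real time or at Euclidean points in general position.

### 1.3 New results

**Theorem A.** Consider a product, in any order, of $n\ge0$ spin insertions $\Sigma_{2^m}(f_i,t_i)$ and any number of fermion insertions $\Psi^\pm_m(\xi_i,t_i)$, with all $|t_i|\le T$. If fermions occur, assume that $s$ lies in the Sobolev space $H^{2n+3}(\mathbb R)$. Let $W_m$ be the expectation of the product in $\omega$.

1. The limit $W=\lim W_m$ exists, and
$$|W_m-W|\le C(1+T)\,4^{-m}.$$
The constant does not depend on $m$ or on the times. With $\Phi$ in place of $\Psi$, the limit is the same and the error is at most $C(2^{-m}+T4^{-m})$.

2. For fermions alone, $W$ is given by (2) and Wick's rule. For spins alone, $W$ is the Wightman function of the Ising conformal field theory, in the following sense. As a function of the differences $(y_i,\tau_i)=z_{i+1}-z_i$ with $\tau_i>0$, $\mathcal S_n$ has an extension $G(y,\tau)$ that is holomorphic in $\operatorname{Re}\tau_i>0$. Absorbing the time shifts into the $f_i$, we have
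$$W=\lim_{\delta\downarrow0}\int G\big((x_{i+1}-x_i)_i,\ (\delta-i(t_{i+1}-t_i))_i\big)\prod_if_i(x_i,t_i)\,dx_i\,dt_i .\tag{5}$$

3. The rate $4^{-m}$ for $\Psi$ and the rate $2^{-m}$ for $\Phi$ are both attained by fermionic two-point functions.

The next theorem concerns the isotropic planar model itself, with no Hamiltonian limit.

**Theorem B.** Let $\mathcal K\subset(\mathbb R^2)^n$ be a compact set of configurations, each having pairwise distinct first coordinates or pairwise distinct second coordinates. For all $\lambda\ge1$ and $z\in\mathcal K$ with $\lambda z_i\in\mathbb L$,
$$\big|\lambda^{n/8}\,\mathbb E[Z_{\lambda z_1}\cdots Z_{\lambda z_n}]-\mathcal S_n(z)\big|\le C_{\mathcal K}\,\lambda^{-2}.$$

By (4), the exponent $2$ is optimal. The excluded configurations form a set of codimension two.

The proofs rest on a lattice dilation that leaves $\omega$ invariant. It gives an exact flow equation for the spin operator (Proposition 2) and an energy bound with exponent $1/8$ (Proposition 5). The known limit (3) is used only in Section 6, and Theorem A(1) does not depend on it. For mixed products we prove convergence and the rate, but give no closed formula for $W$.

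The dilation generator is a position-weighted sum of conserved densities. Such operators are familiar as master symmetries [A2] and lattice Virasoro generators [IT, KS]. I have not found the identity (7) in the literature.

## 2. The exact renormalization equation

For a real antisymmetric matrix $B$ with summable entries, put $q(B)=\frac14\sum B_{nn'}\gamma_n\gamma_{n'}$. Then $q(B)^*=-q(B)$ and $[q(B),\gamma(f)]=\gamma(Bf)$. The following construction is Araki's [A1].

**Lemma 1.** Let $e^{tA}$ be a strongly continuous real orthogonal group on $\ell^2(\mathbb Z')$. Suppose $SAS=A+B$ with $\sum|B_{nn'}|<\infty$. Then $\beta_t(\gamma(f))=\gamma(e^{tA}f)$ has a unique extension to a strongly continuous automorphism group of $\mathfrak B$ preserving $\mathfrak A\sigma$. This extension preserves $\mathfrak P$. Its generator maps $\sigma$ to $\sigma q(B)$, which is the termwise commutator $[q(A),\sigma]$.

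*Proof.* Let $u_t\in\mathfrak A^{\rm even}$ be the unitary cocycle solving $\dot u_t=u_t\beta_t(q(B))$, $u_0=1$. The generator of $\operatorname{Ad}(u_t)\beta_t$ maps $\gamma(f)$ to $\gamma((A+B)f)$. Hence $\operatorname{Ad}(u_t)\beta_t=\Theta\beta_t\Theta$.

Since $\Theta(q(B))=-q(B)$, both $\Theta(u_t)$ and $u_t^*$ solve $\dot v=-v\,u_t\beta_t(q(B))u_t^*$ with $v(0)=1$, so they coincide. Thus $\sigma u_t$ is a self-adjoint unitary with $\operatorname{Ad}(\sigma u_t)\beta_t=\beta_t\Theta$. Setting $\beta_t(\sigma)=\sigma u_t$ defines the extension, and the cocycle identity gives the group law.

If $\beta'_t$ is another extension, then $\beta_t(\sigma)\beta'_t(\sigma)$ is central in $\mathfrak A$, hence scalar. So $\beta'_t(\sigma)=\pm\beta_t(\sigma)$, and continuity fixes the sign. ∎

**Charges.** A *symbol* is a real, odd, $2\pi$-periodic, real-analytic function $a(p)$. The Fourier multiplier $A=ia(p)$ has exponentially decaying matrix entries, so Lemma 1 gives a group $\beta^a_t$. This group preserves $\omega$. It is therefore implemented by unitaries $e^{itQ_a}$ fixing $\Omega$.

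Let $\mathsf T$ be the unitary fixing $\Omega$ that implements the shift $\gamma_n\mapsto\gamma_{n+2}$, $Z_j\mapsto Z_{j+1}$. By uniqueness in Lemma 1, the groups $e^{itQ_a}$ commute with each other and with $\mathsf T$.

The symbol $\varepsilon(p)=2\sin p$ gives $q(A)=-\frac i2\sum_le_l$, so it generates the Ising dynamics. Put $\kappa(p)=\sin2p$. From now on
$$H=Q_\varepsilon,\qquad P=Q_\kappa .$$
A commutator $[Q_a,b]$ with $b\in\mathfrak B$ means $-i$ times the generator of $\beta^a$ applied to $b$.

**Dilations.** For $\lambda>0$, let $\phi_\lambda$ be the diffeomorphism of $\mathbb R$ that fixes $\frac\pi2\mathbb Z$ pointwise and satisfies $\tan\phi_\lambda(p)=\lambda^{-1}\tan p$. Define
$$\widehat{O_\lambda f}=(\phi_\lambda')^{1/2}\,\hat f\circ\phi_\lambda .$$
This is a real orthogonal group in the parameter $\log\lambda$. It preserves (1), because $\phi_\lambda$ preserves $(0,\pi)$.

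Its generator is $A=-\frac12(\sin2p\,\partial_p+\cos2p)$. The rapidly decreasing sequences form a core that is invariant under $O_\lambda$ and $S$. In position space,
$$A\delta_n=\tfrac14\big[(n-1)\delta_{n-2}-(n+1)\delta_{n+2}\big],\qquad\text{so formally}\qquad q(A)=\tfrac18\sum_n(n+1)\gamma_n\gamma_{n+2}.$$
The matrix $SAS-A$ has finitely many nonzero entries. Lemma 1 therefore gives $\omega$-preserving automorphisms $\mathcal R_\lambda$, implemented by unitaries $U_\lambda$ fixing $\Omega$. Define
$$\sigma_\lambda=\lambda^{1/8}\mathcal R_\lambda(\sigma),\qquad H_\lambda=\lambda U_\lambda HU_\lambda^*,\qquad P_\lambda=\lambda U_\lambda PU_\lambda^*,\qquad\mathsf T_\lambda=U_\lambda\mathsf TU_\lambda^* .$$
By uniqueness, $\mathcal R_\lambda\beta_t^a\mathcal R_\lambda^{-1}=\beta_t^{a\circ\phi_\lambda}$. Hence $H_\lambda$ and $P_\lambda$ are the charges with symbols
$$\varepsilon_\lambda=\frac{2\sin p}{(\cos^2p+\lambda^{-2}\sin^2p)^{1/2}},\qquad\kappa_\lambda=\frac{\sin2p}{\cos^2p+\lambda^{-2}\sin^2p}.\tag{6}$$
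In particular, they commute across all scales.

**Proposition 2.** For every $\lambda>0$, with the derivative taken in norm,
$$\lambda\frac{d}{d\lambda}\sigma_\lambda=\frac1{8\lambda^2}\,[H_\lambda,[H_\lambda,\sigma_\lambda]].\tag{7}$$

*Proof.* The terms of $q(A)$ that anticommute with $\sigma$ are those with $n=-\frac12$ and $n=-\frac32$. All other terms commute with $\sigma$. The two terms sum to
$$\tfrac1{16}(\gamma_{-1/2}\gamma_{3/2}-\gamma_{-3/2}\gamma_{1/2})=-\tfrac1{16}e_0(e_1+e_{-1}).$$
So the generator of $\mathcal R$ maps $\sigma$ to $-\frac18e_0(e_1+e_{-1})\sigma$.

Among the $e_l$, only $e_0$ anticommutes with $\sigma$, and only $e_0$ and $e_{\pm1}$ anticommute with $e_0\sigma$. Therefore
$$[H,\sigma]=-e_0\sigma,\qquad[H,[H,\sigma]]=\sigma-e_0(e_1+e_{-1})\sigma .$$
Thus the generator of $\mathcal R$ maps $\sigma$ to $-\frac18\sigma+\frac18[H,[H,\sigma]]$. Apply $\lambda^{1/8}\mathcal R_\lambda$. The first term cancels the derivative of the factor $\lambda^{1/8}$, and the second gives (7). ∎

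## 3. Spectral inequalities

The space $\mathcal H$ contains a twisted sector besides the Fock space. We control its spectrum through finite rings.

Let $L\ge4$ be even, and close the sites $j_0=-L/2,\dots,j_1=L/2-1$ into a ring. We regard ring operators as elements of $\mathfrak P$. Put $D_j=\prod_{j_0\le l<j}X_l$ and
$$\gamma_{2j-1/2}=D_jZ_j,\qquad\gamma_{2j+1/2}=-iD_jZ_jX_j .$$
These Jordan–Wigner operators have the same bilinears as the earlier $\gamma_n$, so we keep the letter.

When working on the sector $\prod_jX_j=\eta\in\{\pm1\}$, extend them by $\gamma_{n+2L}=-\eta\gamma_n$. On that sector the $e_l$ then run periodically through the ring operators $X_j$ and $Z_jZ_{j+1}$. Consequently the ring shift $\mathsf T_L$ sends $\gamma_n\gamma_{n'}$ to $\gamma_{n+2}\gamma_{n'+2}$. For $e^{2iLp}=-\eta$, put $c_p=\sum_{n\bmod2L}e^{ipn}\gamma_n$, so that $c_p^*=c_{-p}$.

We use the standard diagonalization ([LSM]; see [L, §1.2] for a detailed account). The ring Hamiltonian has a unique ground state $\Omega_\eta$ in each sector. It is annihilated by the $c_p$ with $-\pi<p<0$. The vectors
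$$c_{p_1}\cdots c_{p_{2k}}\Omega_\eta,\qquad0\le p_1<\dots<p_{2k}<\pi,\tag{8}$$
form an orthogonal basis of the sector.

By Perron–Frobenius in the $Z$-basis, $\Omega_+$ is the overall ground state and has positive entries in that basis. Let $\mathbf 1$ be the all-ones vector, and call $\{\prod_{j\in I}Z_j\mathbf 1\}_I$ the $X$-basis. By Perron–Frobenius in each sector, $\Omega_\pm$ can be taken nonnegative in the $X$-basis. Hence $\mathsf T_L\Omega_\pm=\Omega_\pm$.

For a symbol $a$ with matrix $A$, define $Q^L_a$ on each sector by
$$iQ^L_a=\tfrac14\sum_{n\bmod2L}\ \sum_{n'\in\mathbb Z'}A_{nn'}\gamma_n\gamma_{n'}-\text{const}.$$
The constant is the same in both sectors and is chosen so that $Q_a^L\Omega_+=0$. Write $H^L=Q^L_\varepsilon\ge0$ and $P^L=Q^L_\kappa$.

Before the constant is subtracted, $Q_a^L$ has the value $-\frac12\sum_{0<p<\pi}a(p)$ on $\Omega_\eta$. The two values are a midpoint sum and a trapezoidal sum of $a$, and they differ by $O(1/L)$. So on the vector (8),
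$$Q_a^L=\sum_ia(p_i)+O(1/L),\qquad\mathsf T_L=\prod_ie^{-2ip_i},\tag{9}$$
where the error term does not depend on the $p_i$.

**Lemma 3.** For $b\in\mathfrak P$, we have $e^{itQ_a^L}be^{-itQ_a^L}\to\beta^a_t(b)$ in norm. Correlation functions in $\Omega_+$ of local elements of $\mathfrak P$, evolved by these groups and shifted, converge to the corresponding ones in $\omega$.

*Proof.* On local elements the generator of $\beta^a$ is the commutator with an exponentially decaying interaction supported on intervals. Local elements are therefore a core [BR, Theorem 6.2.4]. For local $b$ we have $[Q^L_a,b]\to[Q_a,b]$, since the terms that differ have length of order $L$ or more. The Trotter–Kato theorem gives the first claim.

The state $\Omega_+$ is even and quasi-free, and its two-point function is a Riemann sum for (1). So it converges to $\omega$ on local elements, and the second claim follows. ∎

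Inequalities between commuting operators are meant in their joint functional calculus.

**Lemma 4.** For $0<\lambda\le\mu\le2\lambda$, on $\mathcal H$,
$$|P_\lambda|\le H_\lambda\le H_\mu\le2H_\lambda,$$
$$|H_\mu-H_\lambda|+|P_\mu-P_\lambda|+\lambda\,|\mathsf T_\lambda-e^{-iP_\lambda/\lambda}|\le C\lambda^{-2}H_\lambda^3 .$$

*Proof.* Fix symbols $a_1,\dots,a_r$. Let $\mathcal C$ be the closure of the set of points
$$\Big(\sum_ia_1(p_i),\dots,\sum_ia_r(p_i),\ \prod_ie^{-2ip_i}\Big),$$
where $(p_i)$ ranges over finite families in $[0,\pi]$. We claim that the joint spectrum of $(Q_{a_1},\dots,Q_{a_r},\mathsf T)$ lies in $\mathcal C$.

Let $b\in\mathfrak P$ be local. By Lemma 3 and Lévy's continuity theorem, the joint spectral measure of $b\Omega_+$ converges weakly to that of $b\Omega$. By (9), the limit is supported in $\mathcal C$. This proves the claim on $\overline{\mathfrak P\Omega}$.

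The orthogonal complement is $\overline{\gamma_{1/2}\mathfrak P\Omega}$. Take $\psi$ in it, and take real unit vectors $f$ with $\hat f$ concentrating at $p=0$. Then $\gamma(f)$ is unitary and $\gamma(f)\psi\in\overline{\mathfrak P\Omega}$. The commutator of $\gamma(f)$ with any fixed $e^{itQ_a}$ or $\mathsf T^j$ tends to zero. So the spectral measures of $\gamma(f)\psi$ converge weakly to that of $\psi$, which proves the claim.

By conjugating with $U_\lambda$, it suffices to prove the lemma for $\lambda=1$ and $1\le\mu\le2$. By (6), on $[0,\pi]$,
$$|\kappa|\le\varepsilon\le\varepsilon_\mu\le2\varepsilon,\qquad|\varepsilon_\mu-\varepsilon|+|\kappa_\mu-\kappa|+|e^{-2ip}-e^{-i\kappa}|\le C\varepsilon^3 .$$
Sum over the $p_i$ and use $\sum\varepsilon(p_i)^3\le(\sum\varepsilon(p_i))^3$. ∎

## 4. The energy bound

**Proposition 5.** Let $E>0$, $\Pi=1_{[0,E]}(H)$ and $\Pi^L=1_{[0,E]}(H^L)$. Then
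$$\|\Pi\sigma\Pi\|\le\tfrac{16}{15}E^{1/8},\qquad\limsup_{L\to\infty}\|\Pi^L\sigma\Pi^L\|\le\tfrac{16}{15}E^{1/8}.$$

*Proof.* We may assume $E\le1$. For $b\in\mathfrak P$, let $\nu(b)$ denote either $\|\Pi b\Pi\|$ or $\limsup_L\|\Pi^Lb\Pi^L\|$. In both cases $\nu$ is a seminorm with $\nu(b)\le\|b\|$.

Let $\mu\le1$. By Lemma 4, $|H_\mu-E/2|\le E/2$ on the range of $\Pi$. By (6) and (9), the same holds for $Q^L_{\varepsilon_\mu}$ on the range of $\Pi^L$, up to $O(1/L)$. Using Lemma 3 in the ring case, we get
$$\nu\big(\beta_t^{\varepsilon_\mu}(b)-b\big)\le|t|E\,\nu(b).$$
Hence $\nu([H_\mu,b])\le E\nu(b)$ for $b$ in the domain of the generator.

Now integrate (7) from $E$ to $1$ and use $\|\sigma_\mu\|=\mu^{1/8}$:
$$\nu(\sigma)\le E^{1/8}+\frac{E^2}8\int_E^1\mu^{1/8-3}\,d\mu\le\Big(1+\frac1{15}\Big)E^{1/8}.\qquad∎$$

Put $\Lambda_\lambda=1+H_\lambda$ and $\Pi_{\lambda,E}=1_{[0,E]}(H_\lambda)$. Conjugating by $U_\lambda$ gives
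$$\|\Pi_{\lambda,E}\,\sigma_\lambda\,\Pi_{\lambda,E}\|\le\tfrac{16}{15}E^{1/8}.\tag{10}$$

We will use the following implication, for $k>\alpha\ge0$:
$$\|\Pi_{\lambda,E}\,b\,\Pi_{\lambda,E}\|\le cE^\alpha\ \text{ for all }E\ge1\quad\Longrightarrow\quad\|\Lambda_\lambda^{-k}b\Lambda_\lambda^{-k}\|\le C_{k,\alpha}\,c .\tag{11}$$
To prove it, decompose on both sides into the spectral blocks $2^i\le\Lambda_\lambda<2^{i+1}$, and note that $\sum_{i,l\ge0}2^{-k(i+l)+\alpha\max(i,l)}<\infty$. In particular, uniformly in $\lambda$,
$$\|\Lambda_\lambda^{-1}\sigma_\lambda\Lambda_\lambda^{-1}\|\le C,\qquad\limsup_L\big\|(1+\lambda H^L)^{-1}\lambda^{1/8}\sigma\,(1+\lambda H^L)^{-1}\big\|\le C .\tag{12}$$
In the second bound the $\limsup$ passes inside the block sum because $\|\sigma\|=1$.

## 5. Proof of Theorem A(1)

Since $\omega\circ\mathcal R_\lambda=\omega$, we may apply $\mathcal R_\lambda$ to all insertions at scale $\lambda$. This makes insertions at different scales directly comparable.

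Throughout, $1\le\lambda\le\mu\le2\lambda$ and
$$\|b\|_\lambda=\|\Lambda_\lambda^{-4}b\Lambda_\lambda^{-4}\|.$$
By Lemma 4, the norms $\|\cdot\|_\lambda$ and $\|\cdot\|_\mu$ are uniformly equivalent.

### Step 1: comparing spin insertions

Define
$$\sigma_\lambda(x,t)=e^{i(tH_\lambda-xP_\lambda)}\sigma_\lambda e^{-i(tH_\lambda-xP_\lambda)},\qquad\sigma_\lambda[f,t]=\int f(x,t')\,\sigma_\lambda(x,t+t')\,dx\,dt'.$$
Let $E\ge1$ and $\Pi=\Pi_{\lambda,E}$. For $\lambda'\in[\lambda,\mu]$, the projection $\Pi$ commutes with $H_{\lambda'}$ and satisfies $\Pi\le\Pi_{\lambda',2E}$. Integrating (7) and using (10) gives
$$\|\Pi(\sigma_\mu-\sigma_\lambda)\Pi\|\le C\lambda^{-2}E^{17/8}.\tag{13}$$

By Lemma 4, the unitaries defining $\sigma_\mu(x,t)$ and $\sigma_\lambda(x,t)$ differ on the range of $\Pi$ by at most $C(|x|+|t|)\lambda^{-2}E^3$. Hence
$$\|\Pi(\sigma_\mu(x,t)-\sigma_\lambda(x,t))\Pi\|\le C(1+|x|+|t|)\,\lambda^{-2}E^{25/8}.$$

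Next, $\lambda^{1/8}\mathcal R_\lambda(Z_j(\lambda t))=e^{itH_\lambda}\mathsf T_\lambda^j\sigma_\lambda\mathsf T_\lambda^{-j}e^{-itH_\lambda}$. So Lemma 4 and (10) give
$$\big\|\Pi\big(\lambda^{1/8}\mathcal R_\lambda(Z_j(\lambda t))-\sigma_\lambda(j/\lambda,t)\big)\Pi\big\|\le C\,|j/\lambda|\,\lambda^{-2}E^{25/8}.$$

To pass from the sum over $j$ to an integral, apply the trapezoidal estimate
$$\Big\|\lambda^{-1}\sum_jg(j/\lambda)-\int g\Big\|\le\lambda^{-2}\int\|g''\|$$
to $g(x)=f(x,t')\,\Pi\sigma_\lambda(x,t+t')\Pi$. Since $|P_\lambda|\le H_\lambda$, we have $\|g''\|\le CE^{17/8}(|f|+|\partial_xf|+|\partial_x^2f|)$.

Integrate these bounds and apply (11) with $\alpha=25/8$ and $k=4$. This gives
$$\big\|\sigma_\mu[f,t]-\sigma_\lambda[f,t]\big\|_\lambda+\big\|\mathcal R_\lambda(\Sigma_\lambda(f,t))-\sigma_\lambda[f,t]\big\|_\lambda\le C_f(1+|t|)\lambda^{-2}.\tag{14}$$

### Step 2: comparing fermion insertions

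Let $\lambda=2^m$. The scaling equation gives $F(x)=\lambda^{1/2}\sum_j\zeta_js(\lambda x-j)$, that is,
$$\hat s(\theta)\hat\zeta(\theta)=\lambda^{1/2}\hat F(\lambda\theta).$$
Orthonormality gives $\sum_l|\hat s(\theta+2\pi l)|^2=1$. Therefore
$$\int_{-\pi}^\pi|\lambda\theta|^{2r}|\hat\zeta|^2\,d\theta\le\int_{\mathbb R}|k|^{2r}|\hat F|^2\,dk<\infty,\qquad0\le r\le2n+3 .\tag{15}$$

Write $\Psi^\pm_m(\xi,t)=\gamma(f)$. For $\iota\in\{0,1\}$ and $|\theta|<\pi$,
$$\hat f(\iota\pi+\theta/2)=(\mp i)^\iota\,e^{2i(-1)^\iota\lambda t\sin(\theta/2)}\,e^{\mp i\theta/4}M_\pm(\theta)\,\hat\zeta(\theta),\tag{16}$$
where $M_\pm(\theta)=1-c_\pm(e^{i\theta}-1)$. The choice of $c_\pm$ gives
$$e^{\mp i\theta/4}M_\pm(\theta)=\hat s(\theta)+O(\theta^2).$$
Put $g(k,\iota)=(\mp i)^\iota e^{i(-1)^\iota kt}\hat F(k)$. Then
$$\big|\hat f(\iota\pi+\theta/2)-\lambda^{1/2}g(\lambda\theta,\iota)\big|\le C\big(\theta^2+\lambda|t||\theta|^3\big)|\hat\zeta(\theta)| .\tag{17}$$

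Let $u(k)=2\lambda\arctan(k/2\lambda)$. The formula
$$(J_\lambda f)(k,\iota)=(u'(k)/\lambda)^{1/2}\,\hat f\big(\iota\pi+u(k)/2\lambda\big)$$
defines a unitary $J_\lambda:\ell^2(\mathbb Z')\to L^2(\mathbb R\times\{0,1\},dk/4\pi)$, and $J_\lambda=J_1O_\lambda$. By (15) and (17),
$$\|J_\lambda f-(u')^{1/2}g\circ u\|\le C(1+|t|)\lambda^{-2}.$$

We also have
$$\|(u')^{1/2}g\circ u-g\|\le C\lambda^{-2}\big(\|k^2g\|+\|k^3\partial_kg\|\big).$$
Indeed, on $|k|\le\lambda$ we have $\frac45\le u'\le1$, $|u'-1|\le k^2/4\lambda^2$ and $|u-k|\le|k|^3/12\lambda^2$. There the bound follows by integrating $\partial_kg$ along the segment from $k$ to $u(k)$ and changing variables. On $|k|>\lambda$, each of the two functions has norm at most $C\lambda^{-2}\|k^2g\|$.

Since $F$ and $xF$ lie in $H^3(\mathbb R)$, the bracket is at most $C(1+|t|)$. Setting $\chi^\pm(F,t)=\gamma(J_1^{-1}g)$, we obtain
$$\big\|\mathcal R_\lambda(\Psi_m^\pm(\xi,t))-\chi^\pm(F,t)\big\|\le C(1+|t|)\lambda^{-2}.\tag{18}$$
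The interval $0<p<\pi$ corresponds to $(-1)^\iota k>0$. So, by (1), these fields have the two-point function (2). This proves the fermionic part of Theorem A(2).

### Step 3: uniform bounds on products

Let $b^{(l)}$ denote the $l$-fold commutator of $H_\lambda$ with $b$. If these exist for $l\le k$, then $b$ preserves the domain of $\Lambda_\lambda^k$, and on that domain
$$\Lambda_\lambda^kb=\sum_l\binom klb^{(l)}\Lambda_\lambda^{k-l}.$$

Suppose $b$ is $\mathcal R_\lambda(\Sigma_\lambda(f,t))$ or $\sigma_\lambda[f,t]$. Then $b^{(l)}$ has the same form, with $f$ replaced by $(i\partial_t)^lf$. So (12) gives $\|\Lambda_\lambda^{-1}b^{(l)}\Lambda_\lambda^{-1}\|\le C_{f,l}$. The identity above, with $k+1$ in place of $k$, yields
$$\|\Lambda_\lambda^k\,b\,\Lambda_\lambda^{-k-2}\|\le C_{f,k}\qquad(k=0,1,2,\dots).\tag{19}$$

Suppose instead that $b=\mathcal R_\lambda(\gamma(f))$, where $\gamma(f)$ is $\Psi_m^\pm(\xi,t)$ or $\Phi_m^\pm(\xi,t)$. Then $b^{(l)}=\mathcal R_\lambda(\gamma((\lambda\varepsilon)^lf))$, and (15) yields
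$$\|\Lambda_\lambda^k\,b\,\Lambda_\lambda^{-k}\|\le C\qquad(k=0,\dots,2n+3).\tag{20}$$

The constants in (19) and (20) do not depend on $\lambda$ or $t$. Adjoints of insertions are insertions of the same type, so the bounds hold for them too.

### Step 4: telescoping

Let $b_1,\dots,b_N$ be the insertions at scale $\lambda=2^m$, transformed by $\mathcal R_\lambda$. Let $b_1',\dots,b_N'$ be those at scale $2\lambda$, transformed by $\mathcal R_{2\lambda}$. Then
$$W_{m+1}-W_m=\sum_i\big\langle(b'_1\cdots b'_{i-1})^*\Omega,\ (b_i'-b_i)\,b_{i+1}\cdots b_N\Omega\big\rangle .$$

If $b_i$ is a spin insertion, each of the two flanking vectors contains at most $n-1$ spins. Since $\Lambda_\lambda\Omega=\Omega$, the bounds (19) and (20) control the norm of $\Lambda_\lambda^4$ applied to each vector. This uses (20) only for $k\le4+2(n-1)$. By (14), $\|b_i'-b_i\|_\lambda\le C(1+T)\lambda^{-2}$.

If $b_i$ is a fermion insertion, the flanking vectors have bounded norm, using (20) for $k\le2n$. By (18), $\|b_i'-b_i\|\le C(1+T)\lambda^{-2}$.

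Hence $|W_{m+1}-W_m|\le C(1+T)4^{-m}$. Summing the geometric series proves the main estimate.

Finally, (15) gives $\|\Phi^\pm_m-\Psi^\pm_m\|\le C2^{-m}$. Replacing the fermions one at a time, with the same bounds on the flanking vectors, proves the statement for $\Phi$. ∎

## 6. The classical model and identification of the limit

### 6.1 Complex times

For $y\in\mathbb R^{n-1}$ and $\operatorname{Re}\tau_i>0$, define
$$G_\lambda(y,\tau)=\big\langle\Omega,\ \sigma_\lambda e^{-\tau_1H_\lambda-iy_1P_\lambda}\sigma_\lambda\cdots e^{-\tau_{n-1}H_\lambda-iy_{n-1}P_\lambda}\sigma_\lambda\Omega\big\rangle .$$
By (12), $G_\lambda$ is bounded on each set $\{\operatorname{Re}\tau_i\ge\delta\}$ with $\delta>0$, uniformly in $\lambda$.

Let $1\le\lambda\le\mu\le2\lambda$. By (11) and (13), $\|\sigma_\mu-\sigma_\lambda\|_\lambda\le C\lambda^{-2}$. By Lemma 4, locally uniformly in $(y,\tau)$,
$$\big\|\Lambda_\lambda^4\big(e^{-\tau H_\mu-iyP_\mu}-e^{-\tau H_\lambda-iyP_\lambda}\big)\Lambda_\lambda^4\big\|\le C\lambda^{-2}.$$
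Telescoping gives $|G_\mu-G_\lambda|\le C\lambda^{-2}$. So there is a continuous function $G$, holomorphic in $\tau$, such that
$$|G_\lambda-G|\le C\lambda^{-2}\quad\text{locally uniformly.}\tag{21}$$

### 6.2 The diagonal transfer matrix

On the ring, for $u,u'\in\{\pm1\}^L$, let
$$V(u,u')=\exp\Big(K\sum_j(u_ju_j'+u_{j+1}u_j')\Big).$$
Its diagonalization is classical [B, Chapter 7]. We derive the form we need in the basis (8).

**Lemma 6.** Let $\hat V$ be $V$ divided by its Perron eigenvalue. On the vector (8), $\hat V$ has eigenvalue $\prod_iv(p_i)$ if $\eta=+1$, and $\rho_L\prod_iv(p_i)$ if $\eta=-1$. Here $\rho_L\in[0,1]$ tends to $1$ as $L\to\infty$, and
$$v(p)=\frac{e^{-ip}\cos p}{1+\sin p}.$$

*Proof.* Put $\ell_n=\gamma_n+i\gamma_{n+1}$ and $r_n=\gamma_{n+2}+i\gamma_{n+1}$. Let $V^o$ be $V$ without the bond $u_{j_0}u'_{j_1}$. We first show that $V^o\ell_n=r_nV^o$ whenever $n$ belongs to a site other than the last.

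For $n=2j-\frac12$ and $n=2j-\frac32$ respectively, this relation reads
$$V^oZ_j(1+X_j)=(Z_j+Z_{j+1})D_{j+1}V^oD_j,$$
$$Z_j(1-X_j)V^o=D_jV^oD_j(Z_{j-1}+Z_j).$$
In each right-hand side, the two strings flip an initial segment of the zigzag path $u_{j_0},u'_{j_0},u_{j_0+1},\dots$. This changes exactly one bond. Dividing the kernels by $V^o(u,u')$, both relations become
$$x\big(1-e^{-2Kx(y+y')}\big)=(y+y')\,e^{-2Kxy}.$$
Here $(x,y,y')=(u_j',u_j,u_{j+1})$ in the first case and $(u_j,u'_{j-1},u'_j)$ in the second. If $y=-y'$, both sides vanish. If $y=y'$, the identity is $\sinh2K=1$.

Now $V=\cosh K\,V^o+\sinh K\,Z_{j_0}V^oZ_{j_1}$. For the indices just considered, $Z_{j_1}$ commutes with $\ell_n$ and $Z_{j_0}$ anticommutes with $r_n$. Hence $V\ell_n\ell_{n'}=r_nr_{n'}V$. By translation invariance this holds on each sector for all $n,n'$. Taking Fourier transforms,
$$\ell(p)\ell(p')\,Vc_pc_{p'}=r(p)r(p')\,c_pc_{p'}V,\qquad\ell(p)=1+ie^{-ip},\quad r(p)=e^{-ip}(e^{-ip}+i).$$

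The function $r$ has no zero on $[-\pi,0]$. So $c_pc_{p'}V\Omega_\eta=0$ for $-\pi<p<p'\le0$. Thus $V\Omega_\eta$ is orthogonal to every vector (8) other than $\Omega_\eta$, and $\Omega_\eta$ is an eigenvector. The function $\ell$ has no zero on $[0,\pi]$, and $r/\ell=v$. This gives the product form of the eigenvalues.

Since $\Omega_+$ is positive in the $Z$-basis, it is the Perron vector. So the ratio $\rho_L$ of the eigenvalues on $\Omega_-$ and $\Omega_+$ satisfies $|\rho_L|\le1$. Expanding each bond weight as $\cosh K+uu'\sinh K$ shows that $V$ has nonnegative entries in the $X$-basis. Hence $\rho_L\ge0$.

Place spin $j$ of row $h$ at $(j+h/2,h/2)\in\mathbb L$. On the infinite cylinder of circumference $L$, the correlation of spins in increasing rows is
$$\big\langle\Omega_+,\ \sigma\,\mathsf T_L^{\Delta j_1}\hat V^{\Delta h_1}\,\sigma\cdots\mathsf T_L^{\Delta j_{n-1}}\hat V^{\Delta h_{n-1}}\,\sigma\,\Omega_+\big\rangle,\tag{22}$$
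where $\Delta j_i$ and $\Delta h_i$ are the successive differences of the labels. By uniqueness of the Gibbs measure, (22) converges to the planar correlation as $L\to\infty$.

The vector $\sigma\Omega_+$ lies in the odd sector, and $|v|\le1$ on $[0,\pi]$. So $\langle\Omega_+,\sigma\hat V^h\sigma\Omega_+\rangle\le\rho_L^h$. By (3), $\liminf_L\rho_L^h\ge ch^{-1/4}$ for all large $h$. This forces $\rho_L\to1$. ∎

### 6.3 Proof of Theorem B

By compactness, relabelling and the symmetry exchanging the two coordinates, we may assume that the second coordinates of the $z_i$ are strictly increasing. We may also assume that $\lambda$ is large. Put $(y_i,\tau_i)=z_{i+1}-z_i$. Each pair $(j,h)=(\Delta j_i,\Delta h_i)$ in (22) then satisfies
$$(j+h/2,\ h/2)=\lambda(y_i,\tau_i),\qquad|j|\le C\lambda,\qquad\lambda/C\le h\le C\lambda .$$

On $[0,\pi]$ we have
$$|v|=\Big(\frac{1-\sin p}{1+\sin p}\Big)^{1/2}\le e^{-\varepsilon/2},\qquad\big|v-e^{-(\varepsilon+i\kappa)/2}\big|\le C\varepsilon^3 .$$
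The second bound follows by Taylor expansion at $0$ and $\pi$.

Put $A_L=\mathsf T_L^j\hat V^h$ and $B_L=e^{-\lambda\tau_iH^L-i\lambda y_iP^L}$. Consider a vector (8), and let $x=\sum_l\varepsilon(p_l)$. By (9) and Lemma 6, the eigenvalues of $A_L$ and $B_L$ on this vector have modulus at most $e^{-hx/2}$. They differ by at most
$$\big(C(|j|+h)x^3+o(1)\big)e^{-(h-1)x/2}.$$
Here $o(1)\to0$ as $L\to\infty$ at fixed $j,h$, uniformly over the basis. Hence $(1+\lambda H^L)^2A_L$ and $(1+\lambda H^L)^2B_L$ have norm at most $C+o(1)$, and
$$\limsup_L\big\|(1+\lambda H^L)^2(A_L-B_L)\big\|\le C\lambda^{-2}.$$

Multiply (22) by $\lambda^{n/8}$ and replace each $A_L$ by $B_L$ in turn. By the second bound in (12), the total error has $\limsup$ at most $C\lambda^{-2}$.

The resulting ring expression converges to $G_\lambda(y,\tau)$. To see this, use
$$e^{-\tau H}=\frac1\pi\int\frac{\tau\,e^{itH}}{\tau^2+t^2}\,dt\qquad(H\ge0,\ \tau>0),$$
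together with Lemma 3 and dominated convergence, and then conjugate by $U_\lambda$. Combining this with (21),
$$\big|\lambda^{n/8}\,\mathbb E[Z_{\lambda z_1}\cdots Z_{\lambda z_n}]-G(y,\tau)\big|\le C\lambda^{-2}.$$
By (3) and continuity, $G(y,\tau)=\mathcal S_n(z)$ for all real $\tau_i>0$. ∎

### 6.4 Proof of Theorem A(2) for spins

We have just shown that $G$ extends $\mathcal S_n$. Let $I(\delta)$ be the integral in (5). Let $I_\lambda(\delta)$ be the same integral with $G_\lambda$ in place of $G$. Then
$$I_\lambda(\delta)=\big\langle\Omega,\ \sigma_\lambda[f_1,0]\,e^{-\delta H_\lambda}\,\sigma_\lambda[f_2,0]\cdots e^{-\delta H_\lambda}\,\sigma_\lambda[f_n,0]\,\Omega\big\rangle,$$
and this formula also defines $I_\lambda(0)$. We have three facts.

- For $\delta>0$, $I_\lambda(\delta)\to I(\delta)$ by dominated convergence.
- By (14), (19) and telescoping, $I_{2^m}(0)\to W$.
- By (19) and $\|(1-e^{-\delta H_\lambda})\Lambda_\lambda^{-1}\|\le\delta$, we have $|I_\lambda(\delta)-I_\lambda(0)|\le C\delta$ uniformly in $\lambda$.

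Thus $|I(\delta)-W|\le C\delta$, which proves (5). ∎

## 7. Sharpness, and the Toeplitz formula of [SO]

**Proof of Theorem A(3).** Let $\xi\ne0$. By (1) and (16),
$$W_m:=\omega\big(\Psi^+_m(\xi,0)\Psi_m^+(\xi,t)\big)=\frac1{2\pi}\int_{-\pi}^\pi|M_+\hat\zeta|^2\,e^{2i\lambda t|\sin(\theta/2)|}\,d\theta .$$
The functions $|M_+|^2$ and $|\hat s|^2$ are smooth, even, and equal to $1$ at $0$. So $|M_+|^2=|\hat s|^2(1+c\theta^2)+O(\theta^4)$ for some real $c$. For fixed $t$, Taylor's formula and (15) with $r\le3$ give
$$W_m-W=\frac{\lambda^{-2}}{2\pi}\int\Big(ck^2-\frac{it}{24}|k|^3\Big)e^{it|k|}|\hat F|^2\,dk+O(\lambda^{-4}).$$
If $c\neq0$, the integral is nonzero at $t=0$. If $c=0$, it is nonzero for small $t\ne0$. So the rate $4^{-m}$ is attained.

For $\Phi$, formula (16) holds with $M_\pm=1$. It gives
$$\omega\big(\Phi^-_m(\xi,0)\Phi_m^+(\xi,0)\big)=-\frac i{2\pi}\int_{-\pi}^\pi|\sin(\theta/2)|\,|\hat\zeta|^2\,d\theta .$$
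The limit is $0$. Since $|\hat\zeta(\theta)|^2\ge\lambda|\hat F(\lambda\theta)|^2$, the modulus is at least $c'2^{-m}$ for some $c'>0$. ∎

The fixed point $\omega_*$ of [SO] is the quasi-free state in which $\gamma_{2j\pm1/2}$ has the correlations of $\chi^\pm(s(\cdot-j),0)$. In [SO] the numbers $\omega_*(Z_0Z_r)$ are proposed as the scaling limit of the spin correlations. The next proposition shows that they do not have the critical decay $r^{-1/4}$.

**Proposition 7.** For every compactly supported orthonormal scaling function there is $\vartheta<1$ such that $|\omega_*(Z_0Z_r)|\le\vartheta^r$ for all $r\ge1$.

*Proof.* We have $Z_0Z_r=\prod_{j=0}^{r-1}i\gamma_{2j+1/2}\gamma_{2j+3/2}$. By (2) and orthonormality, distinct fermions of the same type $\pm$ are uncorrelated. So, by Wick's rule, $|\omega_*(Z_0Z_r)|$ is the modulus of an $r\times r$ determinant. Each row consists of consecutive Fourier coefficients of
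$$\varphi(\theta)=\sum_l\operatorname{sgn}(\theta+2\pi l)\,|\hat s(\theta+2\pi l)|^2 .$$
The weights $|\hat s(\theta+2\pi l)|^2$ sum to $1$. Since $\hat s$ is entire, they are all positive for almost every $\theta$. Hence $|\varphi|<1$ almost everywhere. Hadamard's inequality gives the claim with $\vartheta=\|\varphi\|_{L^2(d\theta/2\pi)}$. ∎

## References

- [A1] H. Araki, *On the XY-model on two-sided infinite chain*, Publ. RIMS 20 (1984).
- [A2] H. Araki, *Master symmetries of the XY model*, Commun. Math. Phys. 132 (1990).
- [B] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.
- [BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.
- [CHI] D. Chelkak, C. Hongler, K. Izyurov, *Conformal invariance of spin correlations in the planar Ising model*, Ann. of Math. 181 (2015); arXiv:1202.2838.
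- [D] J. Dubédat, *Exact bosonization of the Ising model*, arXiv:1112.4399.
- [HMNY] N. Hout, K. Miyahara, D. Newland, M. Yattselev, *Long-time asymptotics of the autocorrelation function of the transverse Ising chain at the critical magnetic field revisited*, arXiv:2606.24830.
- [IT] H. Itoyama, H. B. Thacker, *Lattice Virasoro algebra and corner transfer matrices in the Baxter eight-vertex model*, Phys. Rev. Lett. 58 (1987).
- [KS] W. M. Koo, H. Saleur, *Representations of the Virasoro algebra from lattice models*, Nucl. Phys. B 426 (1994).
- [L] Y. Liu, *Spin-operator form factors of the critical Ising chain and their finite volume scaling limits*, arXiv:2601.00751.
- [LM] J.-H. Li, R. Mahfouf, *Conformal invariance in the quantum Ising model*, arXiv:2112.04811.
- [LSM] E. Lieb, T. Schultz, D. Mattis, *Two soluble models of an antiferromagnetic chain*, Ann. Phys. 16 (1961).
- [MPS] B. M. McCoy, J. H. H. Perk, R. E. Shrock, *Time-dependent correlation functions of the transverse Ising chain at the critical magnetic field*, Nucl. Phys. B 220 (1983).
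- [MW] B. M. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
- [OS] T. J. Osborne, A. Stottmeister, *Conformal field theory from lattice fermions*, Commun. Math. Phys. 398 (2023); arXiv:2107.13834.
- [PA] J. H. H. Perk, H. Au-Yang, *New results for the correlation functions of the Ising model and the transverse Ising chain*, J. Stat. Phys. 135 (2009); arXiv:0901.1931.
- [SO] A. Stottmeister, T. J. Osborne, *On the renormalization group fixed point of the two-dimensional Ising model at criticality*, arXiv:2304.03224.
- [ZW] M. S. Zini, Z. Wang, *Conformal field theories as scaling limit of anyonic chains*, Commun. Math. Phys. 363 (2018).
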